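\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sj}{\Sigma_{\rm jet}}
\newcommand{\bc}{\mathbf{c}}

\title{Beyond the Best Jet Reconstruction for New Higgs Boson Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have shown that variable-$R$ jets give a higher significance than
fixed-$R$ jets in searches for $gg\to H\to hh\to b\bar bb\bar b$. We determine
analytically how far such improvements can go, and then exceed that limit. For a
background that is locally flat in the masses, we construct an event weight whose
significance is independent of how the background radiates. It is strictly higher
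than that of every reconstruction which corrects the masses of the hard $b$-jet
cores by a function of the remaining radiation, and no other weight has as good a
guarantee. With independent soft-gluon emission the weight is an explicit
product. In the single-logarithmic limit we also find the best possible jets,
which are bounded by Cassini-type ovals of size $\sqrt{C_F/C_A}=2/3$, and the
exact factor by which the weight improves on them. We bound this factor for
configurations of two benchmark points and in the presence of pile-up. No
simulation is reported.
\end{abstract}

\section{Introduction}
A gluon emitted at a wide angle carries no record of its origin. In
$gg\to H\to hh\to b\bar bb\bar b$ it may come from the incoming partons or from
either decay. A jet algorithm has to choose, and a wrong choice moves the event
out of the mass peak.

Chakraborty et al.\ \cite{source,long} studied this choice in the 2-Higgs Doublet
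Model. At $140\,{\rm fb}^{-1}$, replacing $R=0.4$ jets by variable-$R$ jets
raised the simulated significance from $1.366$ to $1.881$ for one benchmark and
from $1.984$ to $3.707$ for another. A comparison of particular algorithms cannot
tell which one is best, or whether one can do better than the best.

The aim of this paper is to answer both questions. Let
$\bc=(c_0,c_1,c_2)$ be the eikonal radiation patterns of the initial state and of
the two decays, and let $\tau\simeq(\alpha_s/\pi)\ln(k_{\max}/\Delta)$, where
$k_{\max}$ is the hard scale and $\Delta$ the mass resolution. We construct a
weight whose significance $\Sigma_*$ obeys, in the single-logarithmic limit,
\begin{equation}\label{main}
\frac{\Sigma_*}{\Sigma_{\text{variable-}R}}\ \ge\ \frac{\Sigma_*}{\Sj}
\ \longrightarrow\ e^{\tau G},\qquad
G=\frac1\pi\int dy\,d\phi\,\Big(\sqrt{c_0^2+c_1^2+c_2^2}-\max_a c_a\Big)>0 .
\end{equation}
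Here $\Sj$ is the supremum over all the mass reconstructions defined in
Section~\ref{sec:setup}. The strict inequality $\Sigma_*>\Sj$ needs neither this
limit nor independent emission.

Section~2 recalls earlier methods and Section~3 sets out our assumptions.
Section~4 contains the results and their proofs, and Section~5 states their
limitations.

\section{Jet Clustering Algorithms and Event Weights}
The variable-$R$ version \cite{vr} of the anti-$k_T$ algorithm \cite{akt} uses
\begin{equation}
d_{ij}=\min(p_{Ti}^{-2},p_{Tj}^{-2})\,\Delta R_{ij}^2,\qquad
d_{iB}=p_{Ti}^{-2}R_{\rm eff}^2,\qquad R_{\rm eff}=\rho/p_{Ti},
\end{equation}
with upper and lower cut-offs on $R_{\rm eff}$. More recent algorithms let the
radius respond to the substructure of the jet \cite{dr,gdr}, and the CMS $4b$
analysis \cite{cms} corrects jet momenta by regression. Each of these tools
returns one value for each mass. The best fixed radius was studied analytically
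in \cite{dms,soyez}. Our emission model is the exponentiated antenna
approximation used by Soyez \cite{soyez}, extended to two decays.

The idea of keeping several interpretations of an event is due to earlier work:
Qjets \cite{qjets}, jet sampling \cite{sampling} and telescoping jets
\cite{tele}. In simulated $ZH$ events, masses at twelve radii improved a
multivariate analysis by $12$--$20\%$ \cite{power}. Shower deconstruction
\cite{sd}, the method closest to ours, sums over radiation histories for both
signal and background to form a likelihood ratio. That this ratio is the best
weight for a known background is classical \cite{barlow}; see \cite{wc} for a
recent application, \cite{cp} for maximal significances at parton level, and
\cite{qg} for likelihood ratios of Poisson emissions. Weighting by a per-event
mass resolution is also common experimental practice.

Our contribution is a normalisation that removes the need for a model of the
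background radiation, a sharp bound on all single-valued reconstructions, and the
exact gap between the two.

\section{Benchmarks, Emission Model and Analysis Steps}\label{sec:setup}
We use the benchmark points of \cite{source}: $(m_H,m_h)=(700,125)$ GeV for BP1
and $(125,60)$ GeV for BP2. For these, Ref.~\cite{long} takes $\rho=100$ GeV and
$20$ GeV, respectively.

\paragraph{Events.}
An event consists of four narrow $b$-tagged cores, paired as $(12)$ and $(34)$,
and a set $X=\{k_1,\dots,k_n\}$ of further objects. The core masses define
\[
u=(m_{12}-m_h,\ m_{34}-m_h,\ m_{1234}-m_H)\in\mathbb R^3 .
\]
We hold the other core variables fixed. Significances from different values of
these variables add in quadrature, which preserves our inequalities.

There are $S$ expected signal events. For them, $X$ has law $\PP$, with
expectation $\E$, and $u$ has conditional density $p_X(u)$. We write
$\|\cdot\|$ for the norm of $L^2(\mathbb R^3)$ and assume that $\|p_X\|$ and
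$\E\|p_X\|$ are finite. The background is flat in $u$, with intensity
$b\,du\,\QQ(dX)$. Its radiation law $\QQ$ is arbitrary. Falling backgrounds are
treated after Theorem~\ref{t1}.

An analysis sums a weight $W(u,X)$ over events. Its significance is the expected
excess divided by the standard deviation of the background,
\begin{equation}\label{sig}
\Sigma[W]=\frac{S\,\E\int W p_X\,du}{\big(b\,\E_\QQ\int W^2du\big)^{1/2}} .
\end{equation}
For a cut, $W\in\{0,1\}$, this is the usual $N_S/\sqrt{N_B}$ used in
\cite{long}.

\paragraph{Reconstructions.}
A \emph{mass reconstruction} is a map $u\mapsto u+f(X)$, with $f$ any measurable
function. To leading power in the momenta of $X$, this includes fixed-, variable-
and dynamic-radius clustering, grooming, radiation recovery, and regressions that
do not pull the masses towards the hypothesised values. The reconstructed signal
has density
\[
g_f(u)=\E\,p_X\big(u-f(X)\big),
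\]
while the background stays flat. By the Cauchy--Schwarz inequality, the best
weight that depends only on the reconstructed masses is $g_f$ itself. We
therefore set
\begin{equation}
\Sigma_f=\frac{S}{\sqrt b}\,\|g_f\|,\qquad \Sj=\sup_f\Sigma_f .
\end{equation}
No choice of mass windows gives more than $\Sigma_f$.

\paragraph{Emission model.}
Theorem~\ref{t1} uses only the above. For explicit results, each object carries
an unobserved label: $a=0$ for the initial state and $a=1,2$ for the two decays.
Let $P_1,P_2$ be the momenta of the two $h$ bosons and $P=P_1+P_2$. A soft
momentum $k$ contributes to the three masses by
\begin{equation}
x_0=0,\qquad
x_1=\Big(\frac{k\cdot P_1}{m_h},\,0,\,\frac{k\cdot P}{m_H}\Big),\qquad
x_2=\Big(0,\,\frac{k\cdot P_2}{m_h},\,\frac{k\cdot P}{m_H}\Big).
\end{equation}
For a labelling $\sigma$ put $s_\sigma=\sum_ix_{\sigma_i}(k_i)$. Then $u$ is
$-s_\sigma$ plus an independent measurement error. The error has a square
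integrable density $\psi(u)=\Delta^{-3}\psi_1(u/\Delta)$. If every label were
known, the peak would have significance $\Sigma_0=S\|\psi\|/\sqrt b$.

The three sources emit as independent Poisson processes with finite intensities
$\lambda_a(k)$, and $\lambda=\sum_a\lambda_a$. Since $H$ and $h$ are colour
singlets, the one-gluon amplitudes of the sources do not interfere. For massless
quarks the antenna formula gives, per $dk_T\,dy\,d\phi$,
\begin{equation}\label{eik}
\lambda_a=\frac{\alpha_s(k_T)}{\pi^2k_T}\,c_a,\qquad c_0=C_A,\qquad
c_{1,2}=\frac{C_F}{r_{1,2}^2},\qquad
r_1=\frac{D_{k1}D_{k2}}{D_{12}},\qquad r_2=\frac{D_{k3}D_{k4}}{D_{34}},
\end{equation}
where $D_{ij}^2=2(\cosh\Delta y_{ij}-\cos\Delta\phi_{ij})$, $C_A=3$ and
$C_F=4/3$. We use \eqref{eik} for $\Delta<k_T<k_{\max}$ and directions in
$\Omega$, the set with $|y|\le Y$ at distance at least $\delta$ from every core.
Softer radiation is regarded as part of $\psi$.

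\paragraph{Analysis steps.}
The proposed procedure is:
\begin{itemize}
\item Select events with four $b$-jets. Variable-$R$ may be kept for this step.
\item Recluster the event with a small radius, to obtain the cores and $X$.
\item Compute $p_X$ from Eq.~\eqref{prod} below.
\item Give the event the weight
\begin{equation}\label{W}
W_*(u,X)=p_X(u)/\|p_X\| .
\end{equation}
\item Compare the sum of weights with its background value. For a flat
background this can be measured by shifting $u$ into sidebands.
\end{itemize}

\section{Results}
We begin with the mass distribution of a single event. Given $X$, the labels are
independent, with joint probability
$\pi_X(\sigma)=\prod_i\lambda_{\sigma_i}(k_i)/\lambda(k_i)$. Hence
$p_X(u)=\sum_\sigma\pi_X(\sigma)\,\psi(u+s_\sigma)$. This sum has $3^n$ terms, but
its Fourier transform $\hat p_X(t)=\int e^{it\cdot u}p_X\,du$ factorises:
\begin{equation}\label{prod}
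\hat p_X(t)=\hat\psi(t)\prod_{i=1}^n\chi(t,k_i),\qquad
\chi(t,k)=\sum_a\frac{\lambda_a(k)}{\lambda(k)}\,e^{-it\cdot x_a(k)} .
\end{equation}
Both $p_X(u)$ and $\|p_X\|$ thus cost $O(n)$ operations per Fourier mode. We will
average over events with the Poisson identity \cite{kingman}
\begin{equation}\label{pois}
\E\prod_i\omega(k_i)=\exp\int\lambda\,(\omega-1)\,dk ,
\end{equation}
valid whenever $\int\lambda|\omega-1|\,dk<\infty$.

\subsection{Signal-to-Background Analysis}
Our first result does not use the emission model.

\begin{theorem}\label{t1}
Let $\Sigma_*=(S/\sqrt b)\,\E\|p_X\|$.
\begin{enumerate}
\item[(a)] $\Sigma[W_*]=\Sigma_*$ for every background law $\QQ$.
\item[(b)] There is a law $\QQ_*$ for which $\Sigma[W]<\Sigma_*$, unless $W$ is
almost everywhere a positive multiple of $W_*$.
\item[(c)] One has
\begin{equation}\label{chain}
\Sj\le\frac{S}{\sqrt{(2\pi)^3b}}\,\big\|\,\E|\hat p_X|\,\big\|\le\Sigma_* .
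\end{equation}
The second inequality is strict unless $|\hat p_X|$ is the same function for
almost all $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For each $X$ we have $\int W_*^2du=1$ and $\int W_*p_X\,du=\|p_X\|$. Insert
these in \eqref{sig}.

(b) Take $\QQ_*(dX)=\|p_X\|\,\PP(dX)/\E\|p_X\|$. By Cauchy--Schwarz,
\[
\E\int Wp_X\,du=\E\|p_X\|\cdot\E_{\QQ_*}\!\int WW_*\,du
\le\E\|p_X\|\,\Big(\E_{\QQ_*}\!\int W^2du\Big)^{1/2}.
\]
For nonzero $W$, equality requires $W$ to be a positive multiple of $W_*$.

(c) We have $\hat g_f=\E[e^{it\cdot f(X)}\hat p_X]$, so
$|\hat g_f|\le\E|\hat p_X|$ for every $f$. Plancherel's theorem gives the first
inequality. The second is the triangle inequality in $L^2$. Equality there
requires almost all the functions $|\hat p_X|$ to be proportional to one another.
They are continuous and equal to $1$ at $t=0$, so they must then coincide.
\end{proof}

In the model \eqref{eik}, an empty event has $|\hat p_X|=|\hat\psi|$ and an event
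with one object does not. Both occur with positive probability, so
$\Sj<\Sigma_*$ at every coupling and resolution. Theorem~\ref{t1} can also be
applied after any cut on $X$, such as a jet veto, since the cut changes only
$S$, $b$, $\PP$ and $\QQ$.

\paragraph{Falling backgrounds.}
Suppose the background is $b\,e^{-\kappa\cdot u}du\,\QQ(dX)$, and put
$\|g\|_\kappa^2=\int e^{\kappa\cdot u}g^2du$. Assume that the quantities below
are finite. After a reconstruction $f$, the background density is
$b_fe^{-\kappa\cdot u}$ with $b_f=b\,\E_\QQ e^{\kappa\cdot f}$. The best
significance available from $f$ is then $S\|g_f\|_\kappa/\sqrt{b_f}$. Now take
\[
W=e^{\kappa\cdot u+\kappa\cdot f(X)/2}\,p_X(u)/\|p_X\|_\kappa .
\]
Its background variance is $b_f$, and its expected excess is
$S\,\E\|p_X(\cdot-f)\|_\kappa\ge S\|g_f\|_\kappa$. So this weight improves on $f$
for every $\QQ$, strictly unless the densities $p_X(\cdot-f(X))$ almost all
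coincide.

\medskip
We return to the flat background and evaluate the competing methods. A
\emph{region rule} assigns a label $J(k)$ to each object separately, so that
$f=\sum_ix_{J(k_i)}(k_i)$; we write $\Sigma_J$ for its significance. Fixed- and
variable-$R$ anti-$k_T$ are region rules in the soft limit, because the hard
cores collect their soft neighbours first. Define
$\langle F\rangle=\int|\hat\psi|^2F\,dt\big/\int|\hat\psi|^2dt$.

\begin{theorem}\label{t2}
For arbitrary finite intensities $\lambda_a$,
\begin{align}
\Sigma_J^2/\Sigma_0^2&=\Big\langle\exp\Big[-2\int dk\sum_a\lambda_a
\big(1-\cos t\cdot(x_a-x_J)\big)\Big]\Big\rangle,\label{eJ}\\
\Sj^2/\Sigma_0^2&\le\Big\langle\exp\Big[-2\int dk\,\lambda\,(1-|\chi|)\Big]
\Big\rangle.\label{ejet}
\end{align}
Suppose also that $\QQ$ is known to be Poisson with finite intensity $q>0$, and
that $\int\lambda^2/q<\infty$. Then the maximum $\Sigma_q$ of \eqref{sig} over all
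weights is attained at $W=p_X(u)\prod_i\lambda(k_i)/q(k_i)$, and
\begin{equation}\label{eq}
\Sigma_q^2/\Sigma_0^2=\Big\langle\exp\int dk\,
\Big(q-2\lambda+\frac{\lambda^2|\chi|^2}{q}\Big)\Big\rangle .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{prod} and \eqref{pois} with $\omega=e^{it\cdot x_J}\chi$, a region rule
has
\[
\hat g_f=\hat\psi\,\exp\int dk\sum_a\lambda_a\big(e^{it\cdot(x_J-x_a)}-1\big).
\]
Plancherel's theorem gives \eqref{eJ}. Taking $\omega=|\chi|$ in \eqref{chain}
gives \eqref{ejet}. Finally, put
$L=d\PP/d\QQ=e^{\int(q-\lambda)}\prod_i\lambda(k_i)/q(k_i)$. By Cauchy--Schwarz
the best weight is proportional to $Lp_X$, and
\begin{equation}\label{L}
\Sigma_q^2=(S^2/b)\,\E\big[L\,\|p_X\|^2\big].
\end{equation}
Plancherel's theorem and \eqref{pois} with $\omega=\lambda|\chi|^2/q$ give
\eqref{eq}.
\end{proof}

To determine $\Sj$ itself, we use \eqref{eik} and take the
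\emph{single-logarithmic limit}:
\[
\alpha_{\max}=\max_{\Delta\le k_T\le k_{\max}}\alpha_s(k_T)\to0
\qquad\text{at fixed}\qquad
\tau=\int_\Delta^{k_{\max}}\frac{\alpha_s(k_T)}{\pi}\,\frac{dk_T}{k_T}>0 .
\]
The core kinematics, $\Omega$ and $\psi_1$ stay fixed. Write $c=c_0+c_1+c_2$ and
$|\bc|=(c_0^2+c_1^2+c_2^2)^{1/2}$. For a function $N(y,\phi)$ set
\[
\Gamma[N]=\frac1\pi\int_\Omega dy\,d\phi\,(c-N).
\]

\begin{theorem}\label{t3}
In this limit, for any region rule $J(y,\phi)$,
\begin{equation}\label{limits}
\frac{\Sigma_J}{\Sigma_0}\to e^{-\tau\Gamma[c_J]},\qquad
\frac{\Sj}{\Sigma_0}\to e^{-\tau\Gamma[\max_ac_a]},\qquad
\frac{\Sigma_*}{\Sigma_0}\to e^{-\tau\Gamma[\,|\bc|\,]} .
\end{equation}
If $q=\alpha_sc_B/(\pi^2k_T)$, with $c_B(y,\phi)$ positive and continuous on
$\Omega$, then also
\begin{equation}\label{colour}
\frac{\Sigma_q}{\Sigma_*}\to
\exp\Big[\frac{\tau}{2\pi}\int_\Omega dy\,d\phi\,\frac{(c_B-|\bc|)^2}{c_B}\Big].
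\end{equation}
\end{theorem}

\begin{proof}
Let $K(s)=\|\psi\|^{-2}\int\psi(u)\psi(u+s)\,du$. Then $0\le K\le1=K(0)$. Given
$\epsilon>0$, square integrability of $\psi_1$ provides an $M$ such that
$K(s)\le\epsilon$ for $|s|\ge M\Delta$.

\emph{Step 1: different labellings give different masses.}
Take independent events $X,X'$ and put
$z_{\sigma\sigma'}=s_\sigma(X)-s_{\sigma'}(X')$. Call the pair \emph{separated}
if these vectors are pairwise at least $2M\Delta$ apart. We claim that the
probability of this tends to one.

Write $x_a=k_Tv_a(y,\phi)$. On the compact set $\Omega$ there are constants with
$0<v_-\le|v_a-v_{a'}|\le v_+$ for $a\ne a'$. Suppose the two events contain at
most $n_0$ objects in total. Suppose also that their transverse momenta, together
with $\Delta$, differ pairwise by factors of at least
$\Lambda=\max\{2,(2M+n_0v_+)/v_-\}$. Given two joint labellings, let $k_T$ belong
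to the hardest object on which they differ. Their vectors $z$ differ in length by
at least
\[
k_T\,(v_--n_0v_+/\Lambda)\ \ge\ \Delta\,(\Lambda v_--n_0v_+)\ \ge\ 2M\Delta ,
\]
in the sense that this bounds the length of their difference from below.
The mean total number of objects is fixed, while the mean number in an interval
of $\ln k_T$ of length $2\ln\Lambda$ is $O(\alpha_{\max}\ln\Lambda)$. So the mean
number of pairs violating the second supposition tends to zero. The first fails
with a probability that is arbitrarily small for large $n_0$. This proves the
claim.

\emph{Step 2: the weight $W_*$.} We have
\[
\|p_X\|^2/\|\psi\|^2=\sum_{\sigma,\tilde\sigma}
\pi_X(\sigma)\pi_X(\tilde\sigma)\,K(s_\sigma-s_{\tilde\sigma})\le1 .
\]
If $X$ belongs to a separated pair, the terms with $\sigma\ne\tilde\sigma$ sum to
at most $\epsilon$. Since $\epsilon$ is arbitrary, $\Sigma_*/\Sigma_0$ tends to
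\[
\E\Big(\sum_\sigma\pi_X(\sigma)^2\Big)^{1/2}
=\E\prod_i\frac{|\bc(k_i)|}{c(k_i)}=e^{-\tau\Gamma[\,|\bc|\,]} .
\]
The last equality is \eqref{pois}, as the intensity per unit area is
$\tau c/\pi$.

\emph{Step 3: all reconstructions.} For any $f$,
\[
\Sigma_f^2/\Sigma_0^2=\E\sum_{\sigma,\sigma'}\pi_X(\sigma)\pi_{X'}(\sigma')\,
K\big(z_{\sigma\sigma'}-f(X)+f(X')\big).
\]
For a separated pair, at most one argument of $K$ is shorter than $M\Delta$,
whatever $f$ is. Hence, uniformly in $f$,
\[
\Sigma_f^2/\Sigma_0^2\le\big(\E\max_\sigma\pi_X(\sigma)\big)^2+\epsilon+o(1)
=e^{-2\tau\Gamma[\max_ac_a]}+\epsilon+o(1).
\]
For a region rule, the argument vanishes when both events are labelled by $J$.
That term has expectation $(\E\prod_ic_J/c)^2=e^{-2\tau\Gamma[c_J]}$, and the
others contribute at most $\epsilon+o(1)$. This proves the first limit in
\eqref{limits}. The rule $J=\arg\max_ac_a$ attains the upper bound, which proves
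the second.

\emph{Step 4: known background.}
The measure $L\,d\PP$ in \eqref{L} equals $\exp\int(\lambda-q)^2/q$ times the
Poisson law of intensity $\lambda^2/q$. Step 1 applies to this law too. As in
Step 2, we may replace $\|p_X\|^2/\|\psi\|^2$ by $\prod_i|\bc|^2/c^2$. Then
\eqref{pois} gives
\[
\Sigma_q^2/\Sigma_0^2\to
\exp\Big[\frac\tau\pi\int_\Omega dy\,d\phi\,\big(c_B-2c+|\bc|^2/c_B\big)\Big].
\]
Dividing by the limit of $\Sigma_*^2/\Sigma_0^2$ and taking the square root
yields \eqref{colour}.
\end{proof}

The function $c-\max_ac_a$ is bounded and falls like $e^{-2|y|}$, and it
dominates $c-|\bc|$. We may therefore let $\delta\to0$ and $Y\to\infty$ in the
last two exponents of \eqref{limits}. This proves Eq.~\eqref{main}.

\paragraph{The best jets.}
By Step 3, an optimal reconstruction gives each object to the pair with the
smaller $r_a$, provided that
\begin{equation}\label{oval}
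r_a<R_*=\sqrt{C_F/C_A}=2/3 .
\end{equation}
On the curve $r_a=R_*$ the product of the distances to the two cores is constant,
as for a Cassini oval. The curve depends on the directions of the cores and not
on their $p_T$. Any other region rule, including variable-$R$, loses a further
factor $\exp[-(\tau/\pi)\int(\max_ac_a-c_J)]$. Near an isolated core
$r_a\simeq\Delta R$, so \eqref{oval} is roughly a cone of radius $2/3$. With equal
initial and final colour factors it would be $1$, close to the value $0.96$ found
in the soft approximation of \cite{soyez} with a different quality measure.

\paragraph{The role of the normalisation.}
Summing over interpretations does not by itself give our guarantee. The
unnormalised weight $p_X(u)$ is the analogue of the fraction of interpretations
falling in a mass window \cite{qjets,sampling,tele}. Against a background with no
radiation, Step 2 shows that its significance tends to
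$\Sigma_0\,\E\sum_\sigma\pi_X^2$. This is below $\Sigma_0\,\E\max_\sigma\pi_X$,
the value for the best jets. If the background radiation is known, one can also
exploit its colour flow \cite{pull}. Equation~\eqref{colour} is then the largest
further gain available to any weight, including a trained classifier.

\subsection{The Gain for the Benchmark Points}
We now bound $G$ from below. For pair $a$, let $\zeta_a=(\Delta y+i\Delta\phi)/2$
be half the separation of its cores, with $|\Delta\phi|\le\pi$. Put
$T_a=|\tanh(\zeta_a/2)|$, so that $0<T_a\le1$.

\begin{proposition}\label{p4}
Suppose the sets $\{r_1<\bar r\}$ and $\{r_2<\bar r\}$ are disjoint and
$\bar r\le1/T_a$ for $a=1,2$. Then
\begin{equation}\label{bound}
G\ge4\sum_{a=1}^2\int_0^{\bar r}dr\,\min(r,T_a)\,F(r),\qquad
F(r)=\sqrt{C_A^2+\frac{C_F^2}{r^4}}-\max\Big(C_A,\frac{C_F}{r^2}\Big).
\end{equation}
If moreover $R_*\le\bar r\le\min(T_1,T_2)$, then
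\begin{equation}\label{closed}
G\ge4C_F\,\gamma(\bar r^2/R_*^2),\qquad
\gamma(s)=\sqrt{1+s^2}-s+\ln\frac{2s}{1+\sqrt{1+s^2}} .
\end{equation}
\end{proposition}

\begin{proof}
On $\{r_1<\bar r\}$ we have $c_2\le c_1$, so $|\bc|-\max_ac_a\ge F(r_1)$. The
second set is treated likewise, and we discard the rest of the integral.

For one pair, measure $z=y+i\phi$ from the midpoint of the cores, which then lie
at $\pm\zeta$. Since $D_{ij}=2|\sinh((z_i-z_j)/2)|$, we have $r=|\xi|$ with
\[
\xi=\frac{\cosh z-\cosh\zeta}{\sinh\zeta},\qquad
\Big(\frac{d\xi}{dz}\Big)^2=(1+\theta\xi)(1+\xi/\theta),\qquad
\theta=\tanh(\zeta/2).
\]
The map $z\mapsto\xi$ covers the plane twice, so the area element becomes
$2\,d^2\xi/|(1+\theta\xi)(1+\xi/\theta)|$. By Jensen's formula, the mean of
$\ln|1+\beta\xi|$ on the circle $|\xi|=r$ is $\ln\max(1,|\beta|r)$. Convexity of
the exponential then shows that, for $r\le1/T$, the mean of
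$|(1+\theta\xi)(1+\xi/\theta)|^{-1}$ is at least $\min(1,T/r)$. The area between
$r$ and $r+dr$ is thus at least $4\pi\min(r,T)\,dr$, which gives \eqref{bound}.

If $\bar r\le T$, substitute $s=r^2/R_*^2$. Each pair contributes
\[
2C_F\int_0^{\bar r^2/R_*^2}\frac{ds}{s}\Big[\sqrt{1+s^2}-\max(1,s)\Big]
=2C_F\,\gamma(\bar r^2/R_*^2).\qedhere
\]
\end{proof}

We apply this to one symmetric configuration of each benchmark, with $H$ at
rest.

\paragraph{BP1.}
Let all four quarks lie in the transverse plane, with $p_T=175$ GeV. Each pair
has half opening angle $\vartheta$, with $\sin\vartheta=5/14$, and
$T=\tan(\vartheta/2)=0.1846\ldots$\,. Here
$r_{1,2}=|\cosh z\mp\cos\vartheta|/\sin\vartheta$, so
$r_1+r_2\ge2\cot\vartheta>5.2$ and we may take $\bar r=2.6$.

Write $F=C_A\,\eta(r/R_*)$, where $\eta(x)=\sqrt{1+x^{-4}}-\max(1,x^{-2})$.
Substituting $x\to1/x$ for $x>1$ and using the alternating binomial series,
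\[
\int_0^\infty\eta\,dx=2\int_0^1\frac{\sqrt{1+x^4}-1}{x^2}\,dx
\ge2\Big(\frac16-\frac1{56}+\frac1{176}-\frac1{384}\Big)>0.3037 .
\]
We also have $\eta\le x^2/2$ and $\eta\le x^{-4}/2$. These control the ranges
$r<T$ and $r>\bar r$, and \eqref{bound} becomes
\[
G\ge16\,T\Big[0.3037-\frac{(3T/2)^3}{24}-\frac1{6\,(3.9)^3}\Big]>0.88 .
\]

\paragraph{BP2.}
Let the $h$ bosons move along the beam. Their rapidities are $\pm y_0$, with
$\sinh y_0=7/24$. Let them decay along two perpendicular transverse axes, so that
$p_T=30$ GeV and $T=1$. Then
\[
r_1^2=\sinh^2(y-y_0)+\sin^2\phi,\qquad r_2^2=\sinh^2(y+y_0)+\cos^2\phi .
\]
Hence $r_1^2+r_2^2\ge\cosh2y_0=337/288$, and we may take $\bar r^2=337/576$.
Equation~\eqref{closed} gives $G\ge\frac{16}3\gamma(337/256)>1.75$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $R_{\rm eff}=\rho/p_T$ & $G$ & $e^{\tau G}$ at $\tau=0.08$\\
\hline
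BP1 configuration & 0.57 & $>0.88$ & $>1.07$\\
\hline
BP2 configuration & 0.67 & $>1.75$ & $>1.15$\\
\hline
\end{tabular}
\caption{\label{tab}Limiting gain of $W_*$ over the best mass reconstruction, and
hence a lower bound on its gain over variable-$R$ with any parameters and mass
windows. The illustrative value $\tau=0.08$ corresponds to $\alpha_s\simeq0.16$
and $k_{\max}/\Delta\simeq5$.}
\end{table}

The results are collected in Table~\ref{tab}. In both configurations the values
of $\rho$ chosen in \cite{long} give radii near $R_*=2/3$. This suggests one
reason why they outperformed $R=0.4$.

\subsection{Pile-Up}
We model pile-up as an additional Poisson source, uniform in $(y,\phi)$, with
spectrum $\nu(k_T)$. It does not contribute to the true masses, so it only
replaces $c_0=C_A$ by
\[
c_0(k_T)=C_A+\pi^2k_T\,\nu(k_T)/\alpha_s(k_T).
\]
Theorems~\ref{t1} and~\ref{t2} hold unchanged. If $c_0(k_T)$ stays bounded in the
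single-logarithmic limit, so do the estimates in Steps 1--3, with $\tau\Gamma$
replaced by $\int\Gamma(k_T)\,\alpha_s\,dk_T/(\pi k_T)$. There are two
consequences.

First, the best jets have $R_*^2=C_F/c_0(k_T)$. Their size varies with the
transverse momentum of the \emph{object being collected}, whereas variable-$R$
uses that of the jet.

Second, heavy pile-up does not remove the gain. For any four distinct core
directions, a small enough $\bar r\le\min(T_1,T_2)$ makes the two sets in
Proposition~\ref{p4} disjoint. Once $c_0\ge C_F/\bar r^2$, Eq.~\eqref{closed}
gives $G\ge4C_F\gamma(c_0\bar r^2/C_F)$. The function $\gamma$ increases to
$\ln2$, so
\begin{equation}
\liminf_{c_0\to\infty}G\ \ge\ 4C_F\ln2\simeq3.70
\end{equation}
for every configuration. When pile-up dominates at all $k_T$, the guaranteed
factor therefore approaches $2^{4C_F\tau}$, which is $1.34$ at $\tau=0.08$. For
physical $b$ quarks this regime requires $R_*$ to remain larger than the core
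radius and the dead-cone angle $m_b/p_T$.

\section{Conclusions}
The weight \eqref{W} is more significant than every mass reconstruction in a
class that contains, to leading power, variable-$R$ and its dynamic-radius
successors. Up to scale it is the unique weight with the best guarantee over
background radiation patterns. For independent soft emission in the
single-logarithmic limit, the best jets are given by \eqref{oval} and the gain
over them by \eqref{main}.

These are results within the assumptions of Section~\ref{sec:setup}. We have not
recomputed the detector-level significances of \cite{source}, which also depend
on trigger, tagging and pairing efficiencies. Equation~\eqref{main} omits
non-global logarithms \cite{ngl}, which start at order $\tau^2$, and corrections
of order $\alpha_s$ without a logarithm. The latter need not be small at LHC
resolutions. For BP2, the nearby boundary $m_{1234}=m_{12}+m_{34}$ also limits
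the accuracy of a flat or exponential background. Table~\ref{tab} thus
illustrates the formula and is not a prediction for a full analysis.
Theorem~\ref{t1} holds for any $p_X$, so a density obtained from a full signal
simulation can be used in place of \eqref{prod}.

\begin{thebibliography}{99}
\bibitem{source} A. Chakraborty et al., \emph{Re-evaluating Jet Reconstruction
Techniques for New Higgs Boson Searches}, arXiv:2212.02246.
\bibitem{long} A. Chakraborty et al., arXiv:2008.02499.
\bibitem{vr} D. Krohn, J. Thaler and L.-T. Wang, arXiv:0903.0392.
\bibitem{akt} M. Cacciari, G. P. Salam and G. Soyez, arXiv:0802.1189.
\bibitem{dr} B. Mukhopadhyaya, T. Samui and R. K. Singh, arXiv:2301.13074.
\bibitem{gdr} S. De, T. Samui and R. K. Singh, arXiv:2609.29862.
\bibitem{cms} CMS Collaboration, arXiv:2604.27044.
\bibitem{dms} M. Dasgupta, L. Magnea and G. P. Salam, arXiv:0712.3014.
\bibitem{soyez} G. Soyez, arXiv:1006.3634.
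\bibitem{qjets} S. D. Ellis, A. Hornig, T. S. Roy, D. Krohn and M. D. Schwartz,
arXiv:1201.1914; S. D. Ellis, A. Hornig, D. Krohn and T. S. Roy, arXiv:1409.6785.
\bibitem{sampling} D. Kahawala, D. Krohn and M. D. Schwartz, arXiv:1304.2394.
\bibitem{tele} Y.-T. Chien, arXiv:1304.5240.
\bibitem{power} Y.-T. Chien et al., arXiv:1407.2892.
\bibitem{sd} D. E. Soper and M. Spannowsky, arXiv:1102.3480.
\bibitem{barlow} R. Barlow, J. Comput. Phys. 72 (1987) 202.
\bibitem{wc} \emph{Weight-and-C: Getting More Power from Bump Hunts for (Almost)
Free}, arXiv:2612.23145.
\bibitem{cp} K. Cranmer and T. Plehn, arXiv:hep-ph/0605268.
\bibitem{qg} S. Bright-Thonney, I. Moult, B. Nachman and S. Prestel,
arXiv:2207.12411.
\bibitem{kingman} J. F. C. Kingman, \emph{Poisson Processes}, Oxford University
Press (1993).
\bibitem{pull} J. Gallicchio and M. D. Schwartz, arXiv:1001.5027.
\bibitem{ngl} M. Dasgupta and G. P. Salam, arXiv:hep-ph/0104277.
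\end{thebibliography}
\end{document}
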